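\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\U}{\mathbb U}
\newcommand{\W}{\mathbb W}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\x}{\mathbf x}
\newcommand{\F}{\mathbf F}

\begin{document}
\title{\textbf{$C^1$ hierarchical splines on planar multi-patch domains: bases on arbitrary meshes and optimal adaptive convergence}}
\author{Claude}
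\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hierarchical $C^1$ splines allow the adaptive solution of fourth order problems on analysis-suitable $G^1$ multi-patch domains. Bracco, Giannelli, Kapl and V\'azquez proved their linear independence under a condition on the mesh at the vertices, which they enforce by additional refinement. We replace it by a necessary and sufficient condition, and show that a different selection of the vertex functions gives a basis on every hierarchical mesh. We then prove that an adaptive method for the biharmonic problem, driven by the residual estimator, converges linearly and with the best algebraic rate attainable by hierarchical meshes. This holds with or without the additional refinement. For solutions with point singularities and splines of degree $p$, the rate in terms of the number of elements is $(p-1)/2$.
\end{abstract}

\textit{Keywords:} Isogeometric analysis; Hierarchical splines; $C^1$ continuity; Multi-patch domains; Linear independence; Optimal convergence

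\textit{AMS Subject Classification:} 65D07; 65N12; 65N30; 65N50

\section{Introduction}

Conforming methods for fourth order problems need $C^1$ trial functions. Splines provide them directly on a single patch, but on several patches the smoothness across interfaces has to be built into the space. For the analysis-suitable $G^1$ parameterizations of \cite{CST}, Kapl, Sangalli and Takacs \cite{KST} constructed such a space, with an explicit basis of patch interior, edge and vertex functions. Approximation estimates for tensor-product meshes on these geometries were recently obtained in \cite{HTT}.

Local refinement can be added through the hierarchical construction \cite{Kraft,GJS12}. Its standard theory \cite{GJS14} assumes that the basis of each level is locally linearly independent; more general systems are studied in \cite{ZJ,ZJK}. The assumption holds for the two-patch $C^1$ basis \cite{BGKV20}, but it fails for the vertex functions of \cite{KST}. Bracco, Giannelli, Kapl and V\'azquez \cite[Theorem 5.2]{BGKV} proved that the hierarchical splines $\HH$ and their truncations $\TT$ are nevertheless linearly independent under the following condition.
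\begin{itemize}
\item[(V)] If a vertex function of level $\ell$ is active, then its vertex belongs to an active element of level $\ell$.
\end{itemize}
Their refinement algorithm marks additional elements to maintain (V), and the method has been extended to shells in \cite{BFGKV}. Kapl, Kosma\v c and Vitrih \cite{KKV} reduce or avoid the additional marking by coupling the patches with Lagrange multipliers. They use a slightly different space and do not construct a $C^1$ basis.

In \cite{BGKV,KKV} optimal convergence is observed numerically, and \cite{BGKV} leaves its analysis open. Proofs are available for hierarchical B-splines and second order problems \cite{BG16,BG17,GHP}, including certain $C^0$ multi-patch spaces \cite{review}. For the bi-Laplacian, standard B-splines are considered in \cite{AB} and hierarchical Argyris elements in \cite{CH}. We know of no such result for the $C^1$ multi-patch spaces.

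This paper addresses both the restriction (V) and the convergence. The starting point is that local linear independence is restored, with uniform bounds, once the six functions of a vertex are treated as one block. From this we obtain, first, a basis on \emph{every} hierarchical mesh, which reduces to $\HH$ under (V) (Theorem~\ref{thm:basis}). Second, we determine all linear relations in $\HH$ and $\TT$ on every mesh (Theorem~\ref{thm:relations}). Condition (V) is not necessary, it cannot simply be dropped, and no condition on the mesh alone is both necessary and sufficient. Third, we prove linear convergence with optimal rates for the biharmonic problem, both for the refinement algorithm of \cite{BGKV} and for its variant without additional marking (Theorem~\ref{thm:optimal}). The comparison is with all hierarchical meshes, graded or not. Fourth, we compute the rate for point singularities (Corollary~\ref{cor:rate}). All degrees $p\ge3$ and regularities $1\le r\le p-2$ are covered.

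Section~\ref{sec:abstract} contains the abstract construction. Section~\ref{sec:setting} recalls the $C^1$ space, whose properties on one level are studied in Section~\ref{sec:one}. Section~\ref{sec:hier} treats the hierarchical space and Section~\ref{sec:adaptive} the adaptive method. Conclusions follow in Section~\ref{sec:concl}, and two proofs that adapt standard arguments are given in the appendices.

\section{Hierarchical splines: a blockwise condition for linear independence}\label{sec:abstract}

Let $\U^0\subset\U^1\subset\cdots$ be finite-dimensional spaces of continuous functions on $\overline\Omega$, with bases $\Psi^\ell$, and let $\overline\Omega=\Omega^0\supseteq\cdots\supseteq\Omega^L=\emptyset$ be closed sets. A function $\psi\in\Psi^\ell$ is \emph{active} if $\supp\psi\subseteq\Omega^\ell$ and $\supp\psi\not\subseteq\Omega^{\ell+1}$. The active functions of all levels form the family $\HH$. To \emph{truncate} a function of level $\ell$, one expands it in $\Psi^n$ and deletes the terms supported in $\Omega^n$, successively for $n=\ell+1,\dots,L-1$. Truncating the members of $\HH$ gives the family $\TT$.

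For a space $X$ we write $X(\omega)=\{v\in X:\supp v\subseteq\omega\}$, and we define
\begin{equation}\label{eq:W}
\W=\sum_{\ell=0}^{L-1}\U^\ell(\Omega^\ell).
\end{equation}
This space contains $\HH$, does not depend on the bases, and grows when the sets $\Omega^\ell$ are enlarged. It consists of all functions $v$ that agree outside $\Omega^{\ell+1}$ with some $v_\ell\in\U^\ell$, for every $\ell$; compare \cite{MJG}. Indeed, partial sums in \eqref{eq:W} provide such $v_\ell$, and conversely $v_\ell-v_{\ell-1}\in\U^\ell(\Omega^\ell)$ and $v=v_{L-1}$.

Suppose that $\U^\ell=\bigoplus_aX_a$. We call the indices $a$ the \emph{blocks} of level $\ell$, and denote by $v_a$ the component of $v\in\U^\ell$ in $X_a$. We use the following condition.
\begin{itemize}
\item[(B)] If $v\in\U^\ell(\omega)$ with $\omega\in\{\Omega^\ell,\Omega^{\ell+1}\}$, then $v_a\in X_a(\omega)$ for every block $a$ of level $\ell$.
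\end{itemize}
For each block $a$ of level $\ell$, choose a basis of a complement of $X_a(\Omega^{\ell+1})$ in $X_a(\Omega^\ell)$. Let $\CC^\ell$ collect these functions, and let $\CC=\bigcup_\ell\CC^\ell$. For one-dimensional blocks this is the usual selection of active functions.

\begin{theorem}\label{thm:abstract}
Under (B), both $\CC$ and its truncation are bases of $\W$.
\end{theorem}
\begin{proof}
Condition (B) gives $\U^\ell(\Omega^\ell)=\operatorname{span}\CC^\ell\oplus\U^\ell(\Omega^{\ell+1})$. The last space lies in $\U^{\ell+1}(\Omega^{\ell+1})$, so by downward induction $\bigcup_{n\ge\ell}\CC^n$ spans $\sum_{n\ge\ell}\U^n(\Omega^n)$. In a vanishing linear combination, the part of the lowest level $\ell$ is supported in $\Omega^{\ell+1}$, because all other parts are. It is zero since the sum above is direct. Hence $\CC$ is a basis. Truncation changes a member of $\CC^\ell$ by an element of $\sum_{n>\ell}\U^n(\Omega^n)$, so it is a unitriangular change of basis.
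\end{proof}

\section{$C^1$ splines on planar multi-patch domains}\label{sec:setting}

We recall the construction of \cite{KST} as presented in \cite[Section 3, Proposition 4.1 and Appendix A]{BGKV}, up to nonzero factors in the basis functions.

\subsection{The geometric setting}

Let $p\ge3$, $1\le r\le p-2$ and $k\ge\max\{0,\frac{5-p}{p-r-1}\}$. Let $\mathbb S_p^{r,\ell}$ be the space of $C^r$ splines of degree $p$ on $[0,1]$ with knot spans of length $h_\ell=2^{-\ell}/(k+1)$. The domain $\Omega\subset\R^2$ consists of finitely many patches without hanging nodes. Each is the image of $[0,1]^2$ under a bijective regular map $\F$ with components in $\mathbb S_p^{r,0}\otimes\mathbb S_p^{r,0}$. The images of the closed knot squares of level $\ell$ form the mesh $G^\ell$, and $h_Q=h_\ell$ for $Q\in G^\ell$. Edges and vertices are always those of the patches, whereas elements have sides and corners. Two sets \emph{overlap} if their interiors meet.

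Let $\mathbf c_\Sigma$ parameterize an edge $\Sigma$. On each adjacent patch we choose the coordinates so that $\F(0,\cdot)=\mathbf c_\Sigma$. The geometry is assumed to be analysis-suitable $G^1$. Thus there is a transversal field $\mathbf d_\Sigma$ such that, on each adjacent patch,
\[
\alpha\,\mathbf d_\Sigma=\partial_1\F(0,\cdot)+\beta\,\mathbf c_\Sigma'
\]
with polynomials $\alpha,\beta$ of degree at most one and $\alpha\neq0$ on $[0,1]$. On boundary edges $\alpha=1$ and $\beta=0$. The \emph{edge data} of a function $v$ are
\[
\gamma_{\Sigma,0}v=v\circ\mathbf c_\Sigma,\qquad \gamma_{\Sigma,1}v=(\nabla v\circ\mathbf c_\Sigma)\cdot\mathbf d_\Sigma .
\]
Its \emph{jet} at a vertex is the vector in $\R^6$ of its partial derivatives of order at most two.

We write $\|\cdot\|_\omega$ and $\|\cdot\|_{\infty,\omega}$ for the norms of $L^2(\omega)$ and $L^\infty(\omega)$. Unless stated otherwise, the constants in $\lesssim$ and $\simeq$ depend only on the geometry, on $p,r,k$, and on the grading parameter $\mu$ introduced below.

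\subsection{The $C^1$ space and its basis}

The space $\A^\ell$ consists of the functions $v\in C^1(\overline\Omega)$ that are $C^2$ at the vertices and satisfy
\[
v\circ\F\in\mathbb S_p^{r,\ell}\otimes\mathbb S_p^{r,\ell},\qquad\gamma_{\Sigma,0}v\in\mathbb S_p^{r+1,\ell},\qquad\gamma_{\Sigma,1}v\in\mathbb S_{p-1}^{r,\ell}
\]
on all patches and edges. These spaces are nested. Denote the B-splines of the three univariate spaces by $N_j$, $N_{0,j}$ and $N_{1,j}$, with $j\ge0$. The functions $M_0=N_0+N_1$ and $M_1=h_\ell N_1/p$ are supported in the first span. On a patch adjacent to $\Sigma$ put
\[
E_\Sigma[g_0,g_1](\xi_1,\xi_2)=g_0(\xi_2)M_0(\xi_1)+(\alpha g_1-\beta g_0')(\xi_2)M_1(\xi_1).
\]
The basis $\Phi^\ell$ of $\A^\ell$ consists of the following functions, given by their pullbacks and extended by zero.
\begin{itemize}
\item[(i)] \emph{Patch interior functions} are the products $N_i(\xi_1)N_j(\xi_2)$, omitting the first two and the last two B-splines in each direction.
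\item[(ii)] \emph{Edge functions} are $E_\Sigma[N_{0,j},0]$, omitting the first three and the last three B-splines, and $E_\Sigma[0,N_{1,j}]$, omitting the first two and the last two.
\item[(iii)] \emph{Vertex functions} of $\x$ are the functions $\phi^\ell_\x[J]$ defined next, for the six coordinate vectors $J$ of $\R^6$.
\end{itemize}
For $J\in\R^6$ let $P$ be the quadratic polynomial with jet $J$ at $\x$, and orient the edges at $\x$ away from it. For $i=0,1$ let $g_{\Sigma,i}\in\operatorname{span}\{N_{i,0},\dots,N_{i,2-i}\}$ have the same derivatives as $\gamma_{\Sigma,i}P$ at $0$ up to order $2-i$. On a patch with edges $\Sigma,\Sigma'$ at $\x=\F(0,0)$,
\begin{equation}\label{eq:vertex}
\phi_\x^\ell[J]\circ\F=E_\Sigma[g_{\Sigma,0},g_{\Sigma,1}]+E_{\Sigma'}[g_{\Sigma',0},g_{\Sigma',1}]-\sum_{i,j=0}^1\partial_1^i\partial_2^j(P\circ\F)(0,0)\,M_i(\xi_1)M_j(\xi_2),
\end{equation}
where the variables are exchanged in $E_{\Sigma'}$.

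Each function in (i) and (ii) spans a \emph{scalar block}, and the six functions of a vertex span a \emph{vertex block}. The \emph{support} $S_a$ of a block is the union of the supports of its functions. For a vertex block we write $S_\x^\ell$. It consists of the elements that lie along the edges at $\x$ within the support of $N_{0,2}$, which is at most three spans long. We use two properties of the construction.
\begin{itemize}
\item[(F1)] The function $\phi_\x^\ell[J]$ has jet $J$ at $\x$ and zero jet at the other vertices, and the functions (i), (ii) have zero jets. Hence the component of $v\in\A^\ell$ at $\x$ is $\phi_\x^\ell[J]$, where $J$ is the jet of $v$ at $\x$.
\item[(F2)] The edge data of the functions (i) vanish. Those of an edge or vertex function are the splines used in its definition, and they vanish on all other edges. Hence each B-spline $N_{i,j}$ on $\Sigma$ belongs to exactly one block, and $\gamma_{\Sigma,i}v_a$ is the part of the expansion of $\gamma_{\Sigma,i}v$ that belongs to $a$.
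\end{itemize}

\section{Properties of the $C^1$ spline space on one level}\label{sec:one}

\subsection{Blockwise local linear independence}

The restriction of a spline to an element need not determine the coefficients of the vertex functions \cite[Section 4.2]{BGKV}. It does determine their combined contribution on that element.

\begin{lemma}\label{lem:split}
Let $v\in\A^\ell$, $Q\in G^\ell$, and let $a$ be a block of level $\ell$. Then
\[
\|v_a\|_{\infty,Q}\lesssim\|v\|_{\infty,Q}.
\]
If $a$ is scalar and $Q\subseteq S_a$, or if $a$ is the block of a vertex lying in $Q$, then $\|v_a\|_{\infty,\Omega}\lesssim\|v\|_{\infty,Q}$.
\end{lemma}
\begin{proof}
Put $h=h_\ell$ and $m=\|v\|_{\infty,Q}$. By Markov's inequality, the derivatives of $v$ of order $i\le2$ are $\lesssim h^{-i}m$ on $Q$. On a span $I$ the nonvanishing B-splines form a polynomial basis, and after rescaling only finitely many such bases occur. So the maximum norm of a spline on $I$ is uniformly equivalent to that of the corresponding coefficients, and likewise for tensor products. The function $E_\Sigma[g_0,g_1]$ vanishes on the elements without a side on $\Sigma$. Since $|M_0|\le1$ and $|M_1|\le h$, it satisfies
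\begin{equation}\label{eq:E}
|E_\Sigma[g_0,g_1]|\lesssim\|g_0\|_{\infty,I}+h\|g_1\|_{\infty,I}\quad\text{for }\xi_2\in I.
\end{equation}

Suppose that $Q$ has a side $\mathbf c_\Sigma(I)$. Then $\|\gamma_{\Sigma,i}v\|_{\infty,I}\lesssim h^{-i}m$, and the same bound holds for the coefficient of every $N_{i,j}$ that does not vanish on $I$. With (F2) and \eqref{eq:E}, this proves both claims for edge functions. It also proves the first claim for a vertex $\x\notin Q$, because the last term of \eqref{eq:vertex} then vanishes on $Q$.

If $\x\in Q$, the entries of order $i$ of the jet of $v$ at $\x$ are $\lesssim h^{-i}m$. Hence $|g_{\Sigma,i}^{(j)}(0)|\lesssim h^{-i-j}m$ for $j\le2-i$ on every edge at $\x$. By scaling, the coefficients of $g_{\Sigma,i}$ are $\lesssim h^{-i}m$. All terms of \eqref{eq:vertex} are therefore $\lesssim m$ on every patch.

Finally, subtract from $v$ its edge and vertex components, of which boundedly many are nonzero on $Q$. What remains on the patch of $Q$ is a combination of tensor-product B-splines that is $\lesssim m$ on $Q$. This proves the claims for patch interior functions.
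\end{proof}

For a union $\omega$ of elements of $G^\ell$, define $V_\x^\ell(\omega)=\{J\in\R^6:\supp\phi_\x^\ell[J]\subseteq\omega\}$.

\begin{corollary}\label{cor:split}
If $v\in\A^\ell(\omega)$, then all its components are supported in $\omega$. If some element of $G^\ell$ containing $\x$ is not in $\omega$, then $V_\x^\ell(\omega)=0$. Otherwise $V_\x^\ell(\omega)$ is given by the following equations: for each edge $\Sigma$ at $\x$, the coefficient of $N_{i,j}$ in $g_{\Sigma,i}$ is zero whenever $N_{i,j}$ does not vanish on a side of an element outside $\omega$.
\end{corollary}
\begin{proof}
The first claim is Lemma~\ref{lem:split} on the elements outside $\omega$. The second follows from (F1). On an element not containing $\x$, formula \eqref{eq:vertex} reduces to at most one term $E_\Sigma[g_{\Sigma,0},g_{\Sigma,1}]$. This term vanishes there exactly when both edge data vanish on the corresponding side, which gives the third claim.
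\end{proof}

For instance, let $r=p-2$, $k\ge2$, $h=h_\ell$ and $g_i=\gamma_{\Sigma,i}P$. The coefficients of $N_{0,1}$, $N_{1,1}$ and $N_{0,2}$ are
\begin{equation}\label{eq:coeff}
g_0(0)+\tfrac hp g_0'(0),\qquad g_1(0)+\tfrac h{p-1}g_1'(0),\qquad g_0(0)+\tfrac{3h}pg_0'(0)+\tfrac{2h^2}{p(p-1)}g_0''(0).
\end{equation}
The function $\phi^\ell_\x[J]$ vanishes on the second element along $\Sigma$ exactly when all three are zero. It vanishes on the third element exactly when the last one is zero.

\subsection{Supports and first order interpolation}

\begin{lemma}\label{lem:supports}
Let $k\ge3$. The support of a block of level $\ell+1$ lies in the support of a block of level $\ell$. Two elements of $G^\ell$ with a common side lie in the support of one block of level $\ell$.
\end{lemma}
\begin{proof}
Clearly $S_\x^{\ell+1}\subseteq S_\x^\ell$. The support of a fine B-spline lies in that of a coarse one, and the support of a B-spline omitted in (i) or (ii) lies in that of the nearest retained one. This gives the first claim. For the second, two adjacent spans lie in the support of a retained $N_j$, and every span lies in the support of a retained $N_{0,j}$.
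\end{proof}

We do not assume that $\A^0$ contains the affine functions. The next lemma serves as a substitute.

\begin{lemma}\label{lem:jets}
Let $k\ge3$. For $\mathbf y\in\overline\Omega$, $c\in\R$ and $\mathbf b\in\R^2$ there is $q\in\A^0$ with $q(\mathbf y)=c$, $\nabla q(\mathbf y)=\mathbf b$ and $\|q\|_{W^{2,\infty}(\Omega)}\lesssim|c|+|\mathbf b|$.
\end{lemma}
\begin{proof}
The map $q\mapsto(q(\mathbf y),\nabla q(\mathbf y))$ on $\A^0$ depends continuously on $\mathbf y$. By compactness it suffices to show that it is always onto.

On a span, the B-splines retained in (i) generate $\mathbb P_p$, $\xi^2\mathbb P_{p-2}$ or $(1-\xi)^2\mathbb P_{p-2}$. As $p\ge3$, they interpolate any value and derivative at a point of $(0,1)$. Tensor products settle the case of $\mathbf y$ inside a patch.

Now let $\mathbf y\in\overline\Sigma$, and put $\mathbf t=\mathbf c'_\Sigma(0)$ and $\mathbf d=\mathbf d_\Sigma(0)$. The five derivatives that define $g_{\Sigma,0}$ and $g_{\Sigma,1}$ are $P$, $\nabla P\cdot\mathbf t$, $\nabla P\cdot\mathbf d$ and, up to terms in $\nabla P$, $\mathbf t^T\nabla^2P\,\mathbf t$ and $\mathbf t^T\nabla^2P\,\mathbf d$, all taken at the vertex. They can be prescribed freely, since $\mathbf t$ and $\mathbf d$ are independent. The same holds at the other end. By (F2), every pair in $\mathbb S_p^{r+1,0}\times\mathbb S_{p-1}^{r,0}$ then occurs as edge data on $\Sigma$, and the claim follows.
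\end{proof}

\section{The hierarchical $C^1$ spline space}\label{sec:hier}

We apply Section~\ref{sec:abstract} with $\U^\ell=\A^\ell$ and $\Psi^\ell=\Phi^\ell$, where each $\Omega^{\ell+1}$ is a union of elements of $G^\ell$. An element of $G^\ell$ is \emph{active} if it lies in $\Omega^\ell$ but not in $\Omega^{\ell+1}$. The active elements form the \emph{hierarchical mesh} $\QQ$, and $\W(\QQ)$ is the space \eqref{eq:W}. For each vertex we set
\[
U_\x^\ell=V_\x^\ell(\Omega^\ell),\qquad Z_\x^\ell=V_\x^\ell(\Omega^{\ell+1})\subseteq U_\x^\ell .
\]
Corollary~\ref{cor:split} gives explicit equations for these subspaces of $\R^6$.

\subsection{A basis on every hierarchical mesh}

\begin{theorem}\label{thm:basis}
Let $\QQ$ be any hierarchical mesh. Let $\CC$ consist of the active patch interior and edge functions and, for every $\x$ and $\ell$, of the functions $\phi_\x^\ell[J]$ with $J$ in a basis of a complement of $Z_\x^\ell$ in $U_\x^\ell$. Then $\CC$ and its truncation are bases of $\W(\QQ)$. If (V) holds, one can take $\CC=\HH$.
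\end{theorem}
\begin{proof}
Condition (B) holds by Corollary~\ref{cor:split}, so Theorem~\ref{thm:abstract} applies.

Assume (V), and let $m$ be the lowest level of an active element containing $\x$. Then $Z_\x^m=0$, and $U_\x^\ell=0$ for $\ell>m$. For $\ell<m$ no function of $\x$ of level $\ell$ is active. Hence $U_\x^\ell=\R^6$ implies $Z_\x^\ell=\R^6$, and then $U_\x^{\ell+1}=\R^6$ because $S_\x^{\ell+1}\subseteq S_\x^\ell$. Since $U_\x^0=\R^6$, the only nonzero complement is $\R^6$ at level $m$, and we choose its coordinate basis.
\end{proof}

\subsection{A necessary and sufficient condition for linear independence}

Let $A_\x^\ell\subseteq\R^6$ be spanned by the coordinate vectors $J$ for which $\phi_\x^\ell[J]$ is active, and define
\[
K_\x=\bigl\{(J^0,\dots,J^{L-1}):\ J^\ell\in A_\x^\ell\ \text{ and }\ J^0+\dots+J^\ell\in Z_\x^\ell\ \text{ for all }\ell\bigr\}.
\]
Since $Z_\x^{L-1}=0$, the entries of a member of $K_\x$ sum to zero. In particular $K_\x=0$ if the active functions of $\x$ all have the same level.

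\begin{theorem}\label{thm:relations}
On any hierarchical mesh, the spaces of linear relations in $\HH$ and in $\TT$ are both isomorphic to $\bigoplus_\x K_\x$. Thus $\HH$, or equivalently $\TT$, is linearly independent if and only if $K_\x=0$ for every vertex.
\end{theorem}
\begin{proof}
Let $\A^\ell_\circ$ be the sum of the scalar blocks. By (F1) it consists of the functions in $\A^\ell$ with zero jets, so these spaces are nested. By Theorem~\ref{thm:abstract}, the active scalar functions are a basis of $\W_\circ=\sum_\ell\A_\circ^\ell(\Omega^\ell)$. Relations in $\HH$ therefore correspond bijectively to the choices of $J_\x^\ell\in A_\x^\ell$ with
\begin{equation}\label{eq:relation}
\sum_\ell\sum_\x\phi_\x^\ell[J_\x^\ell]\in\W_\circ .
\end{equation}

Suppose that this sum equals $\sum_\ell w_\ell$ with $w_\ell\in\A_\circ^\ell(\Omega^\ell)$. The function $\sum_{n\le\ell}\bigl(\sum_\x\phi_\x^n[J_\x^n]-w_n\bigr)$ belongs to $\A^\ell$. It is supported in $\Omega^{\ell+1}$, because it cancels the terms of higher level. By (F1), its component at $\x$ is $\phi_\x^\ell[J_\x^0+\dots+J_\x^\ell]$. Corollary~\ref{cor:split} now shows that $(J_\x^\ell)_\ell\in K_\x$.

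Conversely, let $(J^\ell)_\ell\in K_\x$ and $Y^\ell=J^0+\dots+J^\ell$. Since $Y^{L-1}=0$, summation by parts gives
\[
\sum_{\ell=0}^{L-1}\phi_\x^\ell[J^\ell]=\sum_{\ell=0}^{L-2}\bigl(\phi_\x^\ell[Y^\ell]-\phi_\x^{\ell+1}[Y^\ell]\bigr).
\]
By (F1), each difference is the sum of the scalar components of level $\ell+1$ of $\phi_\x^\ell[Y^\ell]$. This function is supported in $\Omega^{\ell+1}$, so the difference lies in $\A_\circ^{\ell+1}(\Omega^{\ell+1})$. This proves \eqref{eq:relation} and the claim for $\HH$.

By (F1), each component of level $n+1$ of a function $\phi\in\Phi^n$ is a multiple of a single member of $\Phi^{n+1}$, and by Corollary~\ref{cor:split} it is supported in $\supp\phi$. By downward induction, every $\phi\in\Phi^n$ supported in $\Omega^n$ is thus a combination of active functions of level at least $n$. Hence $\TT$ arises from $\HH$ by a unitriangular matrix, and the two spaces of relations are isomorphic.
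\end{proof}

We say that the vertex functions have \emph{full support} if each of them has support $S_\x^\ell$. By \eqref{eq:coeff}, this holds for $r=p-2$, $k\ge2$ and bilinear patches with no edge parallel to a coordinate axis.

\begin{corollary}\label{cor:mesh}
Assume that the vertex functions have full support.
\begin{itemize}
\item[(a)] If $S_\x^{\ell+1}\subseteq\Omega^{\ell+1}$ implies $S_\x^\ell\subseteq\Omega^{\ell+1}$ for all $\x$ and $\ell$, then $\HH$ and $\TT$ are linearly independent.
\item[(b)] Let $r=p-2$ and $k\ge2$. If this implication fails at a vertex with at most five edges, for a level with $S_\x^\ell\subseteq\Omega^\ell$, then $\HH$ and $\TT$ are linearly dependent.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Let $n$ be the highest level with $S_\x^n\subseteq\Omega^n$. Downward induction gives $S_\x^\ell\subseteq\Omega^{\ell+1}$ for all $\ell<n$. Only level $n$ is active at $\x$, so $K_\x=0$.

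(b) Here $A_\x^\ell=\R^6$. Since $S_\x^{\ell+1}\subseteq\Omega^{\ell+1}$, the first two elements of level $\ell$ along each edge lie in $\Omega^{\ell+1}$. By \eqref{eq:coeff}, $Z_\x^\ell$ is defined by at most five equations, so it contains some $J\ne0$. Let $n>\ell$ be the first level with $S_\x^n\not\subseteq\Omega^{n+1}$. Then $A_\x^n=\R^6$, and $Z_\x^i=\R^6$ for $\ell<i<n$. Taking $J^\ell=J$, $J^n=-J$ and all other entries zero gives a nonzero member of $K_\x$.
\end{proof}

In the following examples $r=p-2$, $k\ge4$, $L=2$ and $h=h_0$.

\begin{example}
Take the unit square with the identity parameterization, and subdivide all elements except $Q=[h,2h]\times[0,h]$. At the origin $\x$, the polynomials $x_2$ and $x_1x_2$ give the data $(0,N_{1,0}+N_{1,1})$ and $(0,\frac{h_\ell}{p-1}N_{1,1})$ on the bottom edge. Their vertex functions are therefore active on both levels. The jet $J$ of $x_2-\frac{p-1}hx_1x_2$ lies in $Z_\x^0$, so $(J,-J)\in K_\x$ and $\HH$ is dependent.

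Now rotate the square by an angle that is not a multiple of $\pi/2$. Corollary~\ref{cor:mesh}(a) applies, because $S_\x^1\not\subseteq\Omega^1$ and the supports at the other vertices lie in $\Omega^1$. So $\HH$ is independent, although (V) fails. Linear independence of $\HH$ is thus not determined by the pattern of refined elements.
\end{example}

\begin{example}
Take bilinear patches with no edge parallel to an axis, and subdivide only the elements at an inner vertex $\x$ of valence three. Again (V) fails and $\HH$ is independent by Corollary~\ref{cor:mesh}(a). No vertex function of level one is active, but $U_\x^1$ is defined by only three equations. The three edge tangents are affinely independent. So for a jet in $Z_\x^0$ the first expression in \eqref{eq:coeff} forces the value and gradient to vanish, and the other two then force the Hessian to vanish. Hence $Z_\x^0=0$ and $\dim\W(\QQ)\ge\#\HH+3$. Even an independent family $\HH$ can miss part of $\W(\QQ)$.
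\end{example}

\subsection{Refinement algorithm and its complexity}

From now on $\Omega$ is a Lipschitz domain and, as in the refinement algorithm of \cite{BGKV}, $k\ge3$. For $Q\in G^\ell$ and $n\le\ell$, let $S(Q,n)$ be the union of the supports $S_a\supseteq Q$ of blocks of level $n$. It has diameter $\lesssim h_n$, and it decreases as $n$ grows, by Lemma~\ref{lem:supports}. Fix an integer $\mu\ge2$ and put
\[
\ell_0=\max\{0,\ell-\mu+1\},\qquad S_Q=S(Q,\ell_0).
\]
We call a mesh \emph{graded} if $S_Q\subseteq\Omega^{\ell_0}$ for every active element $Q$. This is a form of the strict admissibility of \cite{BG16}. By Lemma~\ref{lem:supports}, two active elements of a graded mesh that share part of a side differ in level by at most $\mu-1$.

Given $\MM\subseteq\QQ$, the routine $\mathtt{REFINE}(\QQ,\MM)$ enlarges $\MM$ by the following rules until nothing changes, and then subdivides each of its elements into four.
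\begin{itemize}
\item[(R1)] For $Q\in\MM$ of level $\ell\ge\mu-1$, add the active elements of level $\ell-\mu+1$ that overlap $S(Q,\ell-\mu+2)$ (the $\TT$-version) or $S(Q,\ell-\mu+1)$ (the $\HH$-version).
\item[(R2)] For $Q\in\MM$ of level $\ell$ containing a vertex $\x$, add the active elements of level $\ell$ in $S_\x^\ell$ that lie in the patch of $Q$.
\end{itemize}
With both rules this is \cite[Algorithm 2]{BGKV}. In all that follows, either version of (R1) may be used, and \emph{(R2) may be omitted}.

\begin{proposition}\label{prop:refine}
Let $\QQ_0=G^0$ and $\QQ_{j+1}=\mathtt{REFINE}(\QQ_j,\MM_j)$. Then $\QQ_j$ is graded, has at most $j+1$ levels, and satisfies $\#\QQ_j-\#G^0\lesssim\sum_{i<j}\#\MM_i$. If (R2) is used, then (V) holds.
\end{proposition}

With (R2) this is essentially \cite[Theorems 5.3 and 5.5]{BGKV}. Appendix~\ref{app:refine} gives a proof that covers both variants.

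\subsection{Quasi-interpolation}

Let $\W_0(\QQ)=\W(\QQ)\cap H_0^2(\Omega)$. The blocks of boundary edges and boundary vertices are called \emph{boundary blocks}. A function of $\A^\ell$ lies in $H_0^2(\Omega)$ exactly when its data vanish on the boundary edges. By (F2), all its components then lie in $H_0^2(\Omega)$, and those of boundary edges are zero. All blocks other than boundary blocks lie in $H_0^2(\Omega)$.

Let $\QQ$ be graded. For each block $a$ of level $n$ with $S_a\subseteq\Omega^n$, choose $Q_a\in G^n$ in $S_a$. For a vertex block we require that $Q_a$ contain the vertex. For a scalar block we require that $Q_a$ be active if $S_a\not\subseteq\Omega^{n+1}$. Set $\lambda_a=0$ for boundary blocks. For the other blocks and $v\in C(\overline\Omega)$, set $\lambda_av=w_a$, where $w\in\A^n$ minimizes $\|v-w\|_{Q_a}$. By Lemma~\ref{lem:split} and an inverse estimate, $\lambda_a$ is well defined and linear, and
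\begin{equation}\label{eq:lambda}
\|\lambda_av\|_{\infty,\Omega}\lesssim\|v\|_{\infty,Q_a}.
\end{equation}
Following the multilevel constructions of \cite{Kraft,SM}, we define $\Pi_{-1}=0$,
\begin{equation}\label{eq:Pi}
\Pi_nv=\sum_{S_a\subseteq\Omega^n}\lambda_av+\sum_{S_a\not\subseteq\Omega^n}(\Pi_{n-1}v)_a,\qquad \Pi=\Pi_{L-1},
\end{equation}
with sums over the blocks of level $n$. By induction $\Pi_nv\in H_0^2(\Omega)$, and clearly $\Pi_nv-\Pi_{n-1}v\in\A^n(\Omega^n)$. Hence $\Pi v\in\W_0(\QQ)$, and $\Pi v=\Pi_\ell v$ on the active elements of level $\ell$. We do not need $\Pi$ to be a projector.

For $Q\in\QQ$ of level $\ell$ put $\|z\|_{*,Q}=h_Q^{-2}\|z\|_Q+|z|_{H^2(Q)}$. Let $\A_Q$ be the set of $q\in\A^{\ell_0}$ such that $q_a=0$ for all boundary blocks $a$ of levels $\ell_0,\dots,\ell$ with $Q\subseteq S_a$.

\begin{lemma}\label{lem:local}
For $v\in H^2(\Omega)$ and $q\in\A_Q$,
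\[
\|v-\Pi v\|_{*,Q}\lesssim|v-q|_{H^2(Q)}+h_Q^{-1}\|v-q\|_{\infty,S_Q}.
\]
\end{lemma}
\begin{proof}
For $\ell_0\le n\le\ell$ let $Q^n\in G^n$ contain $Q$. Only blocks with $Q\subseteq S_a$ contribute to \eqref{eq:Pi} on $Q^n$. Their number is bounded and their supports lie in $S_Q$. By \eqref{eq:lambda} and Lemma~\ref{lem:split},
\[
\|\Pi_nz\|_{\infty,Q^n}\lesssim\|z\|_{\infty,S_Q}+\|\Pi_{n-1}z\|_{\infty,Q^n}.
\]
For $n=\ell_0$ the last term is absent, since $S_Q\subseteq\Omega^{\ell_0}$. After at most $\mu$ steps we obtain $\|\Pi z\|_{\infty,Q}\lesssim\|z\|_{\infty,S_Q}$.

Moreover $\Pi_nq=q$ on $Q^n$, by induction from $n=\ell_0$. Indeed, the contributing terms of the first sum in \eqref{eq:Pi} equal $q_a$. Those of the second agree with $q_a$ on $Q^n$, by Lemma~\ref{lem:split} applied to $\Pi_{n-1}q-q$. Thus $v-\Pi v=(v-q)-\Pi(v-q)$ on $Q$, and an inverse estimate for the last term concludes the proof.
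\end{proof}

The sets $S_Q$ may contain elements much finer than $Q$, and their overlap need not be bounded. We therefore sum the local estimates by means of a maximal function.

\begin{proposition}\label{prop:approx}
For $v\in H_0^2(\Omega)$ we have $\sum_{Q\in\QQ}\|v-\Pi v\|_{*,Q}^2\lesssim\|v\|_{H^2(\Omega)}^2$.
\end{proposition}
\begin{proof}
Extend $v$ by zero and put $g=|v|+|\nabla v|+|\nabla^2v|$. Let $B$ be the disc with center $\mathbf y\in Q$ and radius $2\operatorname{diam}S_Q\simeq h_Q$, and let $g_B$ be the mean of $g$ on $B$. Let $P$ be the affine function for which $v-P$ and its gradient have mean zero on $B$. Poincar\'e's inequality and the planar embedding $W^{2,1}\subset L^\infty$ \cite[Theorem 4.12]{AF} give, after scaling,
\[
\|v-P\|_{\infty,B}\lesssim h_Q^2g_B,\qquad|P(\mathbf y)|+|\nabla P|\le g_B.
\]
If $S_Q$ does not meet $\partial\Omega$, then $\A^0\subseteq\A_Q$. We take $q$ from Lemma~\ref{lem:jets} with the value and gradient of $P$ at $\mathbf y$. Then $|\nabla^2q|\lesssim g_B$, and $\|q-P\|_{\infty,S_Q}\lesssim h_Q^2g_B$ because $\Omega$ is Lipschitz. If $S_Q$ meets $\partial\Omega$, then $B\setminus\Omega$ contains a disc of radius $\simeq h_Q$, on which $v=0$. Hence $|P|\lesssim h_Q^2g_B$ on that disc, and so on $B$, and we take $q=0$. In both cases Lemma~\ref{lem:local} yields
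\begin{equation}\label{eq:localH2}
\|v-\Pi v\|_{*,Q}\lesssim|v|_{H^2(Q)}+h_Qg_B.
\end{equation}
The Hardy--Littlewood maximal function $g^*$ satisfies $g_B\lesssim g^*$ on $Q$, so $h_Qg_B\lesssim\|g^*\|_Q$. It remains to sum the squares and use $\|g^*\|_{\R^2}\lesssim\|g\|_{\R^2}$.
\end{proof}

A mesh $\QQ_*$ \emph{refines} $\QQ$ if $\Omega_*^\ell\supseteq\Omega^\ell$ for all $\ell$.

\begin{proposition}\label{prop:locality}
Let $\QQ$ be graded with $L$ levels, and let $\QQ_*$ be any hierarchical mesh refining it. There is a set $\RR$ with $\QQ\setminus\QQ_*\subseteq\RR\subseteq\QQ$ and
\[
\#\RR\lesssim\#(\QQ\setminus\QQ_*)+L
\]
such that $\Pi v=v$ on every $Q\in\QQ\setminus\RR$, for all $v\in\W_0(\QQ_*)$.
\end{proposition}
\begin{proof}
We put an element $Q\in\QQ$ of level $\ell$ into $\RR$ if $Q\subseteq S_\x^{\ell_0}$ for some vertex, or if $S_Q$ overlaps an element $Q'\in\QQ\setminus\QQ_*$ of level at most $\ell$. The first case occurs for boundedly many elements of each level. In the second, $Q'$ has level at least $\ell_0$ by the grading and lies at distance $\lesssim h_Q$ from $Q$. So each $Q'$ accounts for boundedly many $Q$, and the bound on $\#\RR$ follows.

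Let $Q\in\QQ\setminus\RR$ have level $\ell$. Write $v=\sum_nw_n$ with $w_n\in\A^n(\Omega_*^n)$, and put $v_n=w_0+\dots+w_n$ and $d_n=v_n-\Pi_nv\in\A^n$. We show by induction on $n=\ell_0,\dots,\ell$ that
\begin{equation}\label{eq:claim}
(d_n)_a=0\quad\text{for every block $a$ of level $n$ with }Q\subseteq S_a\not\subseteq\Omega^{n+1}.
\end{equation}
Any such block is scalar, since $Q\notin\RR$, and it satisfies $S_a\subseteq S_Q$.

Suppose that $S_a\subseteq\Omega^n$, as is always the case for $n=\ell_0$. Then $Q_a\in\QQ$, and $Q_a\in\QQ_*$ because $Q\notin\RR$. Hence $v=v_n$ on $Q_a$, and $\lambda_av=(v_n)_a$. For a boundary edge function both sides are zero, by (F2), since the data of $v_n$ vanish on the boundary side of $Q_a$. This gives \eqref{eq:claim}.

Suppose that $S_a\not\subseteq\Omega^n$. Then $(d_n)_a=(w_n)_a+(d_{n-1})_a$. The set $S_a$ overlaps an element of $\QQ$ of level less than $n$. This element belongs to $\QQ_*$, so $w_n$ vanishes on it, and $(w_n)_a=0$ by Lemma~\ref{lem:split}. By Corollary~\ref{cor:split}, a component $(d_{n-1})_b$ of level $n-1$ can contribute to $(d_{n-1})_a$ only if $S_a\subseteq S_b$. But then $Q\subseteq S_b\not\subseteq\Omega^n$, and $(d_{n-1})_b=0$ by induction.

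For $n=\ell$, \eqref{eq:claim} covers every block that does not vanish on $Q$. Since $Q\in\QQ_*$, we conclude that $v=v_\ell=\Pi_\ell v=\Pi v$ on $Q$.
\end{proof}

\section{Adaptive solution of the biharmonic problem}\label{sec:adaptive}

Given $f\in L^2(\Omega)$, let $u\in H_0^2(\Omega)$ satisfy $\int_\Omega\Delta u\,\Delta v=\int_\Omega fv$ for all $v\in H_0^2(\Omega)$. Recall that $\|\Delta v\|_\Omega\simeq\|v\|_{H^2(\Omega)}$ on this space. For any hierarchical mesh, let $u_\QQ\in\W_0(\QQ)$ be the Galerkin solution.

\subsection{The error estimator}

For $w\in\W_0(\QQ)$ and $Q\in\QQ$, with brackets denoting jumps, define
\[
\eta_Q(w)^2=h_Q^4\|f-\Delta^2w\|_Q^2+h_Q\|[\Delta w]\|_{\partial Q\cap\Omega}^2+h_Q^3\|[\partial_{\mathbf n}\Delta w]\|_{\partial Q\cap\Omega}^2 .
\]
For $\MM\subseteq\QQ$ we write $\eta(\MM)^2=\sum_{Q\in\MM}\eta_Q(u_\QQ)^2$.

Let $\mathcal P(Q)$ consist of the functions on $Q$ with pullback $\pi/\delta^7$, where $\delta=\det\nabla\F$ and $\pi$ is a polynomial of degree at most $15p$ in each variable. A derivative of $w$ of order $j\ge1$ has pullback $\pi_j/\delta^{2j-1}$, with $\pi_j$ of degree at most $(3j-1)p$. Hence $\mathcal P(Q)$ contains the mapped polynomials of degree $p$ and their derivatives up to order four. The usual inverse estimates hold in $\mathcal P(Q)$, because $\delta$ and $1/\delta$ are smooth on each element of $G^0$. We define the data oscillation and the total error by
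\[
\osc_Q=h_Q^2\min_{z\in\mathcal P(Q)}\|f-z\|_Q\le\eta_Q(w),\qquad\EE(\QQ)^2=\|\Delta(u-u_\QQ)\|_\Omega^2+\sum_{Q\in\QQ}\osc_Q^2 .
\]
The total error does not increase under refinement.

\begin{lemma}\label{lem:estimator}
If $\QQ$ is graded, then $\eta(\QQ)\simeq\EE(\QQ)$. With $\QQ_*$ and $\RR$ as in Proposition~\ref{prop:locality},
\begin{equation}\label{eq:drel}
\EE(\QQ)^2-\EE(\QQ_*)^2\lesssim\eta(\RR)^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $w=u_\QQ$ and $z\in H_0^2(\Omega)$, integration by parts gives
\begin{equation}\label{eq:residual}
\int_\Omega\Delta(u-w)\Delta z=\sum_{Q\in\QQ}\Bigl(\int_Q(f-\Delta^2w)z+\frac12\int_{\partial Q\cap\Omega}\bigl([\partial_{\mathbf n}\Delta w]z-[\Delta w]\partial_{\mathbf n}z\bigr)\Bigr).
\end{equation}
By scaled trace and interpolation inequalities, the term of $Q$ is $\lesssim\eta_Q(w)\|z\|_{*,Q}$. Take $z=v-\Pi v$ with $v=u-w$ or $v=u_{\QQ_*}-w$. In both cases the left side equals $\|\Delta v\|_\Omega^2$, by Galerkin orthogonality. In the second case only the elements of $\RR$ contribute on the right. Proposition~\ref{prop:approx} gives
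\[
\|\Delta(u-w)\|_\Omega\lesssim\eta(\QQ),\qquad\|\Delta(u_{\QQ_*}-w)\|_\Omega\lesssim\eta(\RR).
\]
The first bound implies $\EE(\QQ)\lesssim\eta(\QQ)$. The second implies \eqref{eq:drel}, whose left side is at most $\|\Delta(u_{\QQ_*}-w)\|_\Omega^2+\sum_{Q\in\QQ\setminus\QQ_*}\osc_Q^2$ by orthogonality. The bound $\eta(\QQ)\lesssim\EE(\QQ)$ is proved in Appendix~\ref{app:eff}.
\end{proof}

\subsection{Linear convergence and optimal rates}

Fix $0<\theta\le1$ and start from $\QQ_0=G^0$. In step $j$, the adaptive method computes $u_j=u_{\QQ_j}$, chooses $\MM_j\subseteq\QQ_j$ of minimal cardinality with $\eta(\MM_j)^2\ge\theta\,\eta(\QQ_j)^2$, and sets $\QQ_{j+1}=\mathtt{REFINE}(\QQ_j,\MM_j)$. If (R2) is used, the discrete spaces are those of \cite{BGKV}, by Proposition~\ref{prop:refine} and Theorem~\ref{thm:basis}. Otherwise one computes with the basis $\CC$. For $s>0$ let
\[
|u|_s=\sup_{n\in\mathbb N_0}\,(n+1)^s\min\{\EE(\QQ):\#\QQ-\#G^0\le n\},
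\]
where the minimum is taken over \emph{all} hierarchical meshes.

\begin{theorem}\label{thm:optimal}
Let $\EE_j=\EE(\QQ_j)$. With or without (R2), the following statements hold.
\begin{itemize}
\item[(a)] For every $\theta$ there are $C>0$ and $0<\kappa<1$ such that $\EE_{j+i}\le C\kappa^i\EE_j$ for all $i,j\ge0$.
\item[(b)] There is $\theta_*>0$ such that, for $\theta\le\theta_*$ and every $s>0$,
\[
\EE_j\le C_s\,|u|_s\,(\#\QQ_j-\#G^0+1)^{-s}\quad\text{for all }j\ge0.
\]
\end{itemize}
None of the constants depends on $f$.
\end{theorem}
\begin{proof}
We follow the scheme of \cite{Stevenson,CKNS}, with one further step to absorb the term $L$ in Proposition~\ref{prop:locality}. Constants may depend on $\theta$ and $s$, except in the choice of $\theta_*$.

(a) Put $\eta_j=\eta(\QQ_j)$ and $e_j=\|\Delta(u-u_j)\|_\Omega$. Subdivision halves $h_Q$, and $u_j$ has no jumps inside the elements of $\QQ_j$. Therefore
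\[
\sum_{Q\in\QQ_{j+1}}\eta_Q(u_j)^2\le\eta_j^2-\tfrac12\eta(\MM_j)^2\le(1-\theta/2)\eta_j^2.
\]
We apply inverse estimates to $\Delta(u_{j+1}-u_j)\in\mathcal P(Q)$ and use that neighboring elements have comparable sizes. This shows that $\eta_{j+1}$ exceeds the square root of the left side by at most a multiple of $\|\Delta(u_{j+1}-u_j)\|_\Omega=(e_j^2-e_{j+1}^2)^{1/2}$. By Young's inequality there is $C_1$ with
\[
\eta_{j+1}^2+C_1e_{j+1}^2\le(1-\theta/4)\eta_j^2+C_1e_j^2 .
\]
By Lemma~\ref{lem:estimator}, $\eta_j^2+C_1e_j^2\simeq\eta_j^2\simeq\EE_j^2$. So this quantity contracts by a fixed factor, which proves (a).

(b) We may assume $|u|_s<\infty$ and $\EE_j>0$. Put $t_i=(|u|_s/\EE_i)^{1/s}$ for $i\le j$. Then $t_0\ge1$, and (a) gives $t_i\lesssim\kappa^{(j-i)/s}t_j$.

Let $n$ be minimal such that some mesh $\QQ'$ satisfies $\#\QQ'-\#G^0\le n$ and $\EE(\QQ')\le\EE_j/2$. Then $n\ge1$, and minimality gives $n^s\EE_j/2\le|u|_s$, that is, $n\lesssim t_j$. Let $\QQ_*$ be the mesh whose subdomains are the unions of those of $\QQ_j$ and $\QQ'$. Each element of $\QQ_j\setminus\QQ_*$ is subdivided in $\QQ'$, so there are at most $n$ of them. Since $\EE(\QQ_*)\le\EE_j/2$, Lemma~\ref{lem:estimator} yields
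\[
\eta_j^2\lesssim\tfrac34\EE_j^2\le\EE_j^2-\EE(\QQ_*)^2\lesssim\eta(\RR)^2 .
\]
Thus $\eta(\RR)^2\ge\theta_*\eta_j^2$ with $\theta_*>0$ independent of $\theta$ and $s$. For $\theta\le\theta_*$, the minimality of $\MM_j$ and Propositions~\ref{prop:refine} and~\ref{prop:locality} give
\[
\#\MM_j\le\#\RR\lesssim n+j+1 .
\]
The number of levels is controlled by linear convergence, since $j+1\lesssim\kappa^{-j/s}t_0\lesssim t_j$. Hence $\#\MM_j\lesssim t_j$, and the same holds at all earlier steps. By Proposition~\ref{prop:refine},
\[
\#\QQ_j-\#G^0+1\lesssim\sum_{i\le j}t_i\lesssim t_j,
\]
which is the assertion.
\end{proof}

\subsection{The rate for point singularities}

The next result covers smooth solutions as well as the usual singular functions at re-entrant corners.

\begin{corollary}\label{cor:rate}
Let $\varrho$ be the distance to a nonempty finite set $Y\subset\overline\Omega$, and let $0<\sigma<1$. Assume that $u\in C^{p+1}(\overline\Omega\setminus Y)$ and $|\nabla^iu|\le C\varrho^{1+\sigma-i}$ for $2\le i\le p+1$. If $\theta\le\theta_*$, then
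\[
\|u-u_j\|_{H^2(\Omega)}=O\bigl((\#\QQ_j)^{-(p-1)/2}\bigr).
\]
\end{corollary}
\begin{proof}
Constants may now depend on $u$, $Y$ and $\sigma$. By Theorem~\ref{thm:optimal}, it suffices to find for each integer $m\ge1$ a mesh with $\#\QQ\lesssim4^m$ and $\EE(\QQ)\lesssim2^{-m(p-1)}$. We add all corners of $G^0$ to $Y$, which preserves the hypothesis. Since $u\in W^{2,t}(\Omega)$ for some $t>2$, both $u$ and $\nabla u$ are bounded.

\emph{The mesh.} Put $\tau=1+\sigma/(p-1)$, $\ell_*=\lfloor\tau m/(\tau-1)\rfloor$ and $R_\ell=\Lambda2^{-\tau(\ell-m)}$, where $\Lambda>\operatorname{diam}\Omega$ is large and independent of $m$. For $1\le\ell\le\ell_*$ let $\Omega^\ell$ be the union of the elements of $G^{\ell-1}$ within distance $R_\ell$ of $Y$, and let $\Omega^{\ell_*+1}=\emptyset$. For these $\ell$ we have $R_{\ell-1}-R_\ell\ge R_\ell\ge\Lambda2^{-\ell}$. So for large $\Lambda$ the subdomains are nested and the mesh is graded with $\mu=2$. Also $\Omega^m=\overline\Omega$, and $\#\QQ\lesssim\sum_{\ell\ge m}4^\ell R_\ell^2\lesssim4^m$.

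\emph{Elements of level $\ell<\ell_*$.} Such an element $Q$ has distance $\varrho_Q>R_{\ell+1}\ge\Lambda2^{-\ell-1}$ from $Y$. For large $\Lambda$, the set $S_Q$ therefore meets at most one side of $G^0$ and none of the sets $S_\x^{\ell_0}$. Near $S_Q$, the piecewise derivatives of $u\circ\F$ up to order $p+1$ are $\lesssim\varrho_Q^{\sigma-p}$. We define $q$ on $S_Q$ by Taylor polynomials of $u\circ\F$ of total degree $p$ at a point of $S_Q$, as follows.
\begin{itemize}
\item If $S_Q$ meets no side of $G^0$, we take one such polynomial.
\item If it meets a side inside a patch, we take the two one-sided polynomials at a point of that side. They join with $C^r$ continuity, as $u\circ\F$ does.
\item If it meets an edge $\Sigma$, we expand at a point $\mathbf c_\Sigma(\xi_*)$ on each adjacent patch. We then replace the terms of degree at most one in $\xi_1$ by $\pi_0+\xi_1(\alpha\pi_1-\beta\pi_0')$, where $\pi_i(\xi_2)$ is the Taylor polynomial of $\gamma_{\Sigma,i}u$ of degree $p-i$. This only adds a term $c\,\xi_1(\xi_2-\xi_*)^p$ with $|c|\lesssim\varrho_Q^{\sigma-p}$. On a boundary edge $\pi_0=\pi_1=0$.
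\end{itemize}
In the first two cases $q$ is a combination of patch interior functions of level $\ell_0$ on $S_Q$. In the third, this holds after subtracting the edge functions that reproduce the data $\pi_0,\pi_1$ there. So $q$ extends to a function in $\A^{\ell_0}\cap H_0^2(\Omega)$, which belongs to $\A_Q$. Lemma~\ref{lem:local} gives $\|u-\Pi u\|_{*,Q}\lesssim h_Q^p\varrho_Q^{\sigma-p}$. The same bound holds for $\osc_Q$, because the derivatives of $f=\Delta^2u$ up to order $p-3$ are $\lesssim\varrho_Q^{\sigma-p}$. The squares of these bounds, summed over level $\ell$, are
\[
\lesssim h_\ell^{2(p-1)}\int_{\varrho>R_{\ell+1}}\varrho^{2(\sigma-p)}\lesssim h_\ell^{2(p-1)}R_\ell^{2(\sigma-p+1)}\simeq4^{-m(p-1)}\,4^{-(\ell-m)\sigma^2/(p-1)}.
\]
The sum over $\ell\ge m$ is $\lesssim4^{-m(p-1)}$.

\emph{Elements of level $\ell_*$.} There are boundedly many, since $R_{\ell_*}\simeq h_{\ell_*}$. On each, \eqref{eq:localH2} and $\osc_Q\le h_Q^2\|f\|_\Omega$ give $\|u-\Pi u\|_{*,Q}+\osc_Q\lesssim h_{\ell_*}^\sigma\lesssim2^{-m(p-1)}$. The bound $\|\Delta(u-u_\QQ)\|_\Omega\le\|\Delta(u-\Pi u)\|_\Omega$ completes the proof.
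\end{proof}

\section{Conclusions}\label{sec:concl}

Treating the functions of a vertex as one block gives a hierarchical $C^1$ basis on every mesh and an exact description of the relations in $\HH$ and $\TT$. It also leads to a stable quasi-interpolant, from which optimal convergence follows. With the basis $\CC$, the additional marking at the vertices is needed neither for linear independence nor for optimal rates.

Some questions remain. When (V) fails, the dimension of $\W(\QQ)$ involves ranks that may depend on the geometry, and we have not bounded the condition number of $\CC$. Our constants depend on $p$. The convergence analysis concerns homogeneous clamped boundary conditions and the residual estimator, and it does not cover the bubble estimator used in the experiments of \cite{BGKV}.

\appendix
\section{Proof of Proposition~\ref{prop:refine}}\label{app:refine}

Each step adds at most one level. Let $\QQ_j$ be graded, let $Q\in\QQ_j$ of level $\ell$ be subdivided, and put $n=\ell-\mu+1$. If $n<0$, the grading condition for the children of $Q$ is trivial. Otherwise $S(Q,n+1)\subseteq S(Q,n)\subseteq\Omega^n$. So each element of $G^n$ overlapping $S(Q,n+1)$ is either already subdivided, or active and added by (R1). After the step $S(Q,n+1)\subseteq\Omega^{n+1}$, which is the condition for the children.

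Suppose that (R2) is used. Whenever an element of level $\ell$ at $\x$ has been subdivided, so have all elements of $S_\x^\ell$ in its patch. Indeed, by induction on $\ell$ and $S_\x^\ell\subseteq S_\x^{\ell-1}$, they are active or already subdivided when (R2) is applied. Thus $S_\x^\ell\subseteq\Omega^{\ell+1}$ once all elements of level $\ell$ at $\x$ are subdivided, and (V) follows.

For the complexity we use the counting argument of \cite{BDD}. Let $|Q-Q'|$ be the distance between the mapped midpoints of two elements. An element $Q$ subdivided in step $i$ is reached from some $c(Q)\in\MM_i$ by a chain of applications of the rules. Each application moves the midpoint by $\lesssim h_n$, where $n$ is the level reached. Rule (R1) lowers the level. Rule (R2) preserves it and cannot occur twice in a row, since for $k\ge3$ the elements it adds contain no vertex. Summing a geometric series, we find $C_0\lesssim1$ such that
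\[
h_{c(Q)}\le h_Q,\qquad|Q-c(Q)|\le C_0h_Q,\qquad|Q'-c(Q)|\le C_0h_{Q'}\quad\text{for each child $Q'$ of $Q$}.
\]
For a subdivided element $Q$ and $T\in\bigcup_{i<j}\MM_i$, put $w(Q,T)=h_T/h_Q$ if $h_T\le h_Q$ and $|Q-T|\le2C_0h_Q$, and $w(Q,T)=0$ otherwise. For fixed $T$, boundedly many $Q$ of each level contribute, so $\sum_Qw(Q,T)\lesssim1$.

For fixed $Q$ put $T_0=c(Q)$ and, as long as $h_{T_i}<h_Q$, put $T_{i+1}=c(\text{parent of }T_i)$. These elements were marked in strictly decreasing steps, so they are distinct and the sequence ends. The level drops by at most one each time, so the last element has the level of $Q$. If all $T_i$ lie within $2C_0h_Q$ of $Q$, the last one has weight one. Otherwise let $T_t$ be the first that does not. Then $2C_0h_Q<C_0h_Q+C_0\sum_{i<t}h_{T_i}$, so $\sum_{i<t}w(Q,T_i)>1$. In both cases $\sum_Tw(Q,T)\ge1$. Hence the number of subdivided elements is $\lesssim\sum_{i<j}\#\MM_i$, and each subdivision adds three elements. \qed

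\section{Efficiency of the estimator}\label{app:eff}

We use the bubble function technique \cite{Verfurth}. Let $w=u_\QQ$, $R=f-\Delta^2w$, $Q\in\QQ$ and $h=h_Q$. Let $\overline R$ be the $L^2(Q)$-projection of $R$ onto $\mathcal P(Q)$, so that $h^2\|R-\overline R\|_Q=\osc_Q$. Let $b$ be the function $t_1^2(1-t_1)^2t_2^2(1-t_2)^2$ mapped from the unit square to $Q$. Then $z=b\overline R\in H_0^2(Q)$ satisfies $\|\overline R\|_Q^2\lesssim\int_Q\overline Rz$ and $\|z\|_Q+h^2\|\Delta z\|_Q\lesssim\|\overline R\|_Q$. Inserting it in \eqref{eq:residual} gives
\begin{equation}\label{eq:volume}
h^2\|R\|_Q\lesssim\|\Delta(u-w)\|_Q+\osc_Q .
\end{equation}

Next let $e$ be a side of $Q$ contained in a side of another active element $Q'$. Such sides cover all inner element boundaries. By the grading $h_{Q'}\simeq h$, and each element occurs for boundedly many $e$. Let $\mathbf c(s)$, $0\le s\le h$, be the parameterization of $e$ induced by $\F$, with unit normal $\mathbf n(s)$. The patch maps are bi-Lipschitz and piecewise polynomial. So there is a fixed $\varepsilon>0$ such that $(s,t)\mapsto\mathbf c(s)+t\mathbf n(s)$ maps $[h/4,3h/4]\times[-\varepsilon h,\varepsilon h]$ diffeomorphically into $Q\cup Q'$ and meets element boundaries only for $t=0$. The first and second derivatives of this map and of its inverse are uniformly bounded.

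Fix a smooth nonzero function $\chi\ge0$ supported in $(1/4,3/4)$, and a smooth function $\zeta$ supported in $(-\varepsilon,\varepsilon)$ and equal to one near zero. With $y_0=[\partial_{\mathbf n}\Delta w]$ and $y_1=[\Delta w]$, define
\[
z_i=\chi(s/h)\,\zeta(t/h)\,t^i\,y_i(s),\qquad i=0,1 .
\]
Each $y_i$ is a polynomial of bounded degree in $s$, divided by powers of $|\mathbf c'|$ and of the two Jacobian determinants. Norm equivalence and inverse estimates therefore give
\[
\|y_i\|_e^2\lesssim\int_e\chi(s/h)\,y_i^2,\qquad\|z_i\|_\Omega+h^2\|\Delta z_i\|_\Omega\lesssim h^{i+1/2}\|y_i\|_e .
\]
On $e$ we have $\partial_{\mathbf n}z_0=0$ and $z_1=0$, so \eqref{eq:residual} with $z=z_i$ contains only the jump $y_i$. Hence
\[
h^{3/2-i}\|y_i\|_e\lesssim\|\Delta(u-w)\|_{Q\cup Q'}+h^2\|R\|_{Q\cup Q'} .
\]
Using \eqref{eq:volume} and summing the squares, we obtain $\eta(\QQ)\lesssim\EE(\QQ)$. \qed

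\end{document}
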